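\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ns}{\nabla^s}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerproperty}{Property}
\newenvironment{property}[1]
{\renewcommand\theinnerproperty{#1}\innerproperty}{\endinnerproperty}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetrization and the fractional gradient]
{Symmetrization and the fractional gradient\\ above the exponent two}
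\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the P\'olya--Szeg\H{o} inequality for the $L^p$-norm of the Riesz
fractional gradient of order $s$ when $p>2$. In dimensions $n\ge2$ it fails
as soon as $p$ exceeds an explicit threshold, which tends to $2$ as $s\to0$.
The counterexamples are smooth, have convex level sets, and lie arbitrarily
close to a radial function. The corresponding inequalities for polarization
and Steiner symmetrization fail for all $p>2$. On the line, by contrast, the
inequality holds for unimodal functions and all $p\ge2$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Whether symmetrization lowers a measure of smoothness depends on how the
smoothness is measured. The symmetric decreasing rearrangement $f\mapsto Sf$
does not increase $\|\nabla f\|_p$, by the P\'olya--Szeg\H{o} inequality, and
Almgren and Lieb~\cite{al} showed that it does not increase the Gagliardo
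seminorms of fractional order either. These seminorms integrate a convex
function of the differences $f(x)-f(y)$ against a positive kernel. The Riesz
fractional gradient $\ns f$, $0<s<1$, which is the natural gradient on the
Bessel potential spaces~\cite{ss}, is different. It integrates the differences
first, against a kernel that changes sign.

In 2017, Nguyen and Squassina~\cite[Open problem 4.1]{ns} asked whether
\begin{equation}\label{PS}
\|\ns Sf\|_{p}\le\|\ns f\|_{p}
\end{equation}
holds for nonnegative functions $f$ on $\Rn$; see also~\cite[Section 8]{car}.
It does for $p=2$, where the norm is a multiple of a Gagliardo seminorm.
Stefani~\cite{ste} recently proved that it fails for all $1\le p<2$ and
$0<s<1$. For $p>2$ we know of no earlier result in either direction.

In this paper, we take up the range $p>2$. Our first result shows that in
higher dimensions, a radial function need not even be a local minimizer among
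its rearrangements. Set
\begin{equation}\label{threshold}
p_s:=\begin{cases}
2+2s\,, & 0<s\le\frac12\,,\\[2pt]
2+\frac{s}{1-s}\,,\quad & \frac12\le s<1\,.
\end{cases}
\end{equation}

\begin{introtheorem}[Instability]\label{introinst}
Let $n\ge2$, $0<s<1$, and $p_s<p<\infty$. There are nonnegative functions
$f_\beta\in C_c^\infty(\Rn)$ with convex level sets, converging to $f_0$ in
$C_c^\infty(\Rn)$ as $\beta\to0$, such that
$$
Sf_\beta=f_0\qquad\text{and}\qquad \|\ns f_\beta\|_p<\|\ns f_0\|_p
$$
for all sufficiently small $\beta\ne0$.
\end{introtheorem}

\noindent Thus, for $n\ge2$, Eq.~\eqref{PS} fails at every order $s$ for all
large $p$, and at every exponent $p>2$ for all small $s$. Together with
Stefani's theorem, this shows that $p=2$ is the only exponent in $[1,\infty)$
for which the inequality holds at all orders (Corollary~\ref{cor-two}).

Nguyen and Squassina also raised the question for polarization. Here, and for
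Steiner symmetrization, there is no threshold.

\begin{introtheorem}[Partial symmetrization]\label{intropartial}
Let $n\ge1$, $0<s<1$, and $2<p<\infty$. There is a nonnegative
$f\in C_c^\infty(\Rn)$ for which $\|\ns f\|_p$ strictly increases under a
polarization, and under Steiner symmetrization in the first $k$ variables for
each $1\le k<n$.
\end{introtheorem}

The restriction $n\ge2$ in Theorem~\ref{introinst} cannot be removed. Call a
function on the line {\em unimodal} if its level sets are intervals.

\begin{introtheorem}[The line]\label{introline}
Let $n=1$, $0<s<1$, and $2\le p<\infty$. Then Eq.~\eqref{PS} holds for every
nonnegative unimodal Lipschitz function of compact support.
\end{introtheorem}

\noindent The limiting case $s=0$ concerns conjugate functions. On the circle,
it was studied by Baernstein~\cite{bae} and by Ess\'en and Shea~\cite{es}, and
there too the behaviour changes at $p=2$. Their comparison of harmonic
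extensions is the model for our proof of Theorem~\ref{introline}.

These results do not decide every case. We leave open the validity of
Eq.~\eqref{PS} for $n\ge2$ and $2<p\le p_s$, and for $n=1$, $p>2$ and functions
that are not unimodal.

The counterexamples share two devices with the work of Burchard, Dafni,
and Gibara~\cite{bdg} on the continuity of rearrangements in BMO. They use the
fact that rearrangement commutes with truncation to isolate one band of levels,
and they probe the rearrangement by adding to a fixed function a small rescaled
or distant bump, whose effect can be computed exactly. We place a low, thin
step on the plateau of a fixed radial function. The rearrangement then acts on
the step alone. The fractional gradient, being nonlocal, does not vanish on the
plateau, and it supplies a background field in which the energy of the step is
anisotropic. For $p>p_s$, the step lowers its energy by corrugating.

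The examples are constructed in Section~\ref{sec:examples}, which also contains
the proof of Theorem~\ref{intropartial}. The other two theorems are proved in
Section~\ref{sec:main}.

\section{{\bf Preliminaries}}

\subsection{Rearrangements}
All functions to be rearranged are nonnegative, continuous, and compactly
supported. The {\em level sets} of $f$ are the sets $\{f>t\}$, $t\ge0$. The
{\em symmetric decreasing rearrangement} $Sf$ is the function whose level sets
are the centred open balls of the same measure. We use three standard
properties, see~\cite{baebook,ll}.

\begin{property}{R1}\label{R-trunc} {\em (Truncation.)}
For $t>0$, we have $S(\min\{f,t\})=\min\{Sf,t\}$ and $S((f-t)_+)=(Sf-t)_+$.
\end{property}

In particular, let $\phi$ be symmetric decreasing and constant on a centred
ball $B$, and let $v\ge0$ vanish outside $B$. Truncation at $t=\phi(0)$ splits
$\phi+v$ into $\phi$ and $v$, and therefore
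\begin{equation}\label{plateau}
S(\phi+v)=\phi+Sv\,.
\end{equation}

\begin{property}{R2}\label{R-conv} {\em (Convolution.)}
If $P\ge0$ is integrable and symmetric decreasing, then for $t>0$,
$$
\int (P*f-t)_+\le\int (P*Sf-t)_+\,.
$$
\end{property}

Indeed, let $A=\{P*f>t\}$ and let $A^*$ be the centred ball of the same
measure. Riesz' rearrangement inequality gives
$\int_A(P*f-t)\le\int_{A^*}(P*Sf-t)$.

\begin{property}{R3}\label{R-lip}
If $f$ is Lipschitz, then so is $Sf$.
\end{property}

{\em Steiner symmetrization} in the first $k$ variables applies $S$ to
$f(\cdot,x'')$ for each $x''\in\R^{n-k}$. Given a half-space $\Pi$, write
$\bar x$ for the reflection of $x$ in $\partial\Pi$. The {\em polarization} of
$f$ equals $\max\{f(x),f(\bar x)\}$ on $\Pi$ and $\min\{f(x),f(\bar x)\}$
elsewhere.

\subsection{The fractional gradient}
Write $\|f\|_{\Lip}$ for the sum of $\sup|f|$ and the Lipschitz constant of
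$f$. If it is finite, define
\begin{equation}\label{def-grad}
\ns f(x)=\mu\int_\Rn\frac{\bigl(f(x+h)-f(x)\bigr)\,h}{|h|^{n+s+1}}\,dh\,.
\end{equation}
The constant $\mu=\mu(n,s)>0$ is chosen so that, on test functions, $\ns$ is
the Fourier multiplier with symbol $i\eta|\eta|^{s-1}$, where
$\hat f(\eta)=\int e^{-i\eta\cdot x}f(x)\,dx$; see~\cite{cs,ss}. When $n=1$ we
write $\partial^s$ for $\ns$. We also set
$$
\Psi(X):=|X|^p\,,\qquad \cE(f):=\int_\Rn\Psi(\ns f)\,.
$$
Note that $\Psi$ is of class $C^2$ for $p\ge2$. The following properties are
read off from Eq.~\eqref{def-grad}.

\begin{property}{G1}\label{G-scale}
The operator $\ns$ is covariant under rotations and reflections. If
$\widetilde f(x)=b^sf(b^{-1}(x-x_0))$ with $b>0$, then
$\ns\widetilde f(x_0+bz)=\ns f(z)$.
\end{property}

\begin{property}{G2}\label{G-bound}
The field $\ns f$ is continuous, and $|\ns f|\le C\|f\|_{\Lip}$. If $f_j\to f$
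pointwise and $\|f_j\|_{\Lip}$ is bounded, then $\ns f_j\to\ns f$ pointwise.
\end{property}

\begin{property}{G3}\label{G-decay}
If $f$ is supported in $B(0,R)$, then
$$
|\ns f(x)|\le C_R\|f\|_{\Lip}(1+|x|)^{-n-s}\qquad\text{and}\qquad
\int_\Rn\ns f=0\,.
$$
\end{property}

\begin{property}{G4}\label{G-flat}
Write $x=(x_1,x')$. If $f$ depends only on $x_1$, then
$\ns f=(\partial^sf)\,e_1$. If $w\in C_c^\infty(\Rn)$ and
$\bar w(x_1)=\int w(x_1,x')\,dx'$, then
$\int\ns w\,dx'=(\partial^s\bar w)\,e_1$.
\end{property}

To see the last property, integrate out the transverse variables in
Eq.~\eqref{def-grad}. This gives both identities up to one and the same
constant factor. Comparing symbols at $\eta=(k,0)$ in the second identity shows
that the factor is $1$.

\section{{\bf Some examples}}\label{sec:examples}

\subsection{Two bumps}
For $p>2$, a rapidly oscillating bump repels any other bump, in the sense that
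the energy rises when the two are brought together.

\begin{example}\label{ex-bumps}
{\em Polarization and Steiner symmetrization increase $\cE$.}
Let $2<p<\infty$. Fix a nonzero symmetric decreasing
$\psi\in C_c^\infty(B(0,1))$, and set
$$
\phi_N(x)=N^{-s}\psi(x)(1+\sin Nx_n)\,,\qquad v(x)=\psi(x-3e_n)\,.
$$
We claim that for large $N$,
\begin{equation}\label{repel}
\cE(\phi_N+v)>\cE(\phi_N)+\cE(v)\,.
\end{equation}

Let $\sigma(\eta)=i\eta|\eta|^{s-1}$. The Fourier transform of
$N^{-s}e^{\mp iNx_n}\ns(\psi e^{\pm iNx_n})$ is
$\sigma(N^{-1}\eta\pm e_n)\hat\psi(\eta)$, which converges to
$\pm ie_n\hat\psi$ in $L^1\cap L^2$. Hence
$\ns\phi_N-\psi\cos(Nx_n)e_n\to0$ in $L^2\cap L^\infty$, and so in $L^p$. Put
$X=\psi(x)\cos\theta\,e_n$ and $G=\ns v(x)$. Averaging over the fast variable,
we obtain
$$
\lim_{N\to\infty}\bigl(\cE(\phi_N+v)-\cE(\phi_N)-\cE(v)\bigr)
=\frac1{2\pi}\int_\Rn\int_0^{2\pi}\bigl(|X+G|^p-|X|^p-|G|^p\bigr)\,d\theta\,dx\,.
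$$
The substitution $\theta\mapsto\theta+\pi$ reverses the sign of $X$, and
$$
\tfrac12\bigl(|X+G|^p+|X-G|^p\bigr)\ge\bigl(|X|^2+|G|^2\bigr)^{p/2}
\ge|X|^p+|G|^p\,.
$$
The last inequality is strict unless $X=0$ or $G=0$. By Eq.~\eqref{def-grad},
the $n$-th component of $G$ is positive on $B(0,1)$. The limit is therefore
positive, which proves Eq.~\eqref{repel}.

Fix such an $N$, and let $f=\phi_N+v(\cdot-2he_1)$ with $h>1$. As $h\to\infty$,
the energy $\cE(f)$ tends to $\cE(\phi_N)+\cE(v)$. Thus
$\cE(f)<\cE(\phi_N+v)$ for large $h$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{intropartial}]
Take $f$ from Example~\ref{ex-bumps}. Let $\Pi$ be the half-space containing
the origin whose boundary is the perpendicular bisector of the segment from
$3e_n$ to $3e_n+2he_1$. The supports of $\phi_N$ and $v$ are disjoint subsets
of $\Pi$, so the polarization of $f$ is $\phi_N+v$. If $k<n$, then $\phi_N$ and
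$v$ are symmetric decreasing in the first $k$ variables, and no hyperplane
$\{x_n=\mathrm{const}\}$ meets both supports. Hence the Steiner symmetrization
of $f$ is also $\phi_N+v$.
\end{proof}

\subsection{A step on a plateau}
The previous example says nothing about $S$, which removes the oscillation of
$\phi_N$. In the next example, the background is already radial. Let $n\ge2$.

Fix a symmetric decreasing $\phi\in C_c^\infty(B(0,3))$ that equals a positive
constant on $B(0,2)$. By symmetry, $\ns\phi(e_1)$ is parallel to $e_1$. Pairing
$h=(h_1,h')$ with $(-h_1,h')$ in Eq.~\eqref{def-grad}, we find that
$$
e_1\cdot\ns\phi(e_1)=\mu\int_{h_1>0}
\frac{\bigl(\phi(1+h_1,h')-\phi(1-h_1,h')\bigr)h_1}{|h|^{n+s+1}}\,dh<0\,,
$$
since the integrand is nonpositive, and negative near $h=\frac52e_1$.
Multiplying $\phi$ by a positive constant, we may assume that
\begin{equation}\label{background}
\ns\phi(e_1)=-e_1\,.
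\end{equation}
Fix also a smooth nonincreasing function $\Theta$ on $\R$ that equals $1$ on
$(-\infty,-1]$ and $0$ on $[1,\infty)$. Set $g=-\Theta'$, so that $g\ge0$ and
$\int g=1$.

\begin{example}\label{ex-step}
{\em A smooth family of rearrangements of a radial function.}
Let $H\in C_c^\infty(\R^{n-1})$ be odd, and let $\alpha,\eps>0$. Define
$$
\tau(x)=\frac{|x|^n-1}{n}\,,\qquad
H_\eps(x)=\begin{cases}H\Bigl(\dfrac{x'}{\eps|x|}\Bigr)\,,&x_1>0\,,\\[6pt]
0\,,&x_1\le0\,,\end{cases}
$$
and, for $|\beta|\le1$,
\begin{equation}\label{family}
f_\beta=\phi+\alpha\eps^s\,\Theta\bigl(\eps^{-1}\tau-\beta H_\eps\bigr)\,.
\end{equation}
We always take $\eps$ small, depending on $H$. Then $H_\eps$ is smooth away
from the origin, and the second summand in Eq.~\eqref{family} is constant near
the origin and supported in $B(0,2)$. Thus $f_\beta\in C_c^\infty(B(0,3))$
depends smoothly on $\beta$, and $f_0$ is symmetric decreasing.

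Each nonempty level set of the second summand has the form
$\{\tau<\eps(\zeta+\beta H_\eps)\}$ with $|\zeta|\le1$. In terms of $\tau$ and
$\omega=x/|x|$, Lebesgue measure is $d\tau\,d\omega$. The set therefore has
measure
$$
\int_{\mathbb S^{n-1}}\Bigl(\frac1n+\eps\zeta+\eps\beta H_\eps(\omega)\Bigr)\,d\omega\,.
$$
This does not depend on $\beta$, because $H$ is odd. By Eq.~\eqref{plateau},
$$
Sf_\beta=f_0\,.
$$
As $\beta\to0$ with $\eps$ fixed, the radial functions of these sets converge
in $C^2$ to positive constants, uniformly in $\zeta$. So the sets are convex
for small $\beta$. All other nonempty level sets of $f_\beta$ are balls.

Finally, $f_{-\beta}(x_1,x')=f_\beta(x_1,-x')$. By Property~\ref{G-scale},
$\cE(f_\beta)$ is an even function of $\beta$.
\end{example}

\section{{\bf Rearrangements and the fractional gradient}}\label{sec:main}

\subsection{Instability}
We show that the parameters in Example~\ref{ex-step} can be chosen so that
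$\beta=0$ is a strict local maximum of the energy.

\begin{theorem}\label{thm-second}
Let $n\ge2$ and $p_s<p<\infty$. There are $H$, $\alpha$, and $\eps$ such that
the family in Eq.~\eqref{family} satisfies
$$
\frac{d^2}{d\beta^2}\cE(f_\beta)\Big|_{\beta=0}<0\,.
$$
\end{theorem}

The proof rests on two lemmas. The first computes the second variation for a
thin, low step. For $k\in\R$ and $\xi\in\R^{n-1}$, set
$$
m(k,\xi)=\bigl((p-1)k^2+|\xi|^2\bigr)\bigl(k^2+|\xi|^2\bigr)^{s-1}\,,
\qquad m(0,0)=0\,,
$$
and
\begin{equation}\label{def-q}
q(\xi)=\int_\R\bigl(m(k,\xi)-m(k,0)\bigr)|\hat g(k)|^2\,dk\,.
\end{equation}
The function $q$ is continuous and radial, and $|q(\xi)|\le C(1+|\xi|^{2s})$.

\begin{lemma}\label{lem-blowup}
For $2<p<\infty$ and every odd $H\in C_c^\infty(\R^{n-1})$,
$$
\lim_{\alpha\to0}\,\lim_{\eps\to0}\ \frac1{\alpha^2\eps^n}\,
\frac{d^2}{d\beta^2}\cE(f_\beta)\Big|_{\beta=0}
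=\frac{p}{(2\pi)^n}\int_{\R^{n-1}}q(\xi)|\hat H(\xi)|^2\,d\xi\,.
$$
\end{lemma}

\begin{proof}
By Property~\ref{G-decay}, applied to $f_\beta$ and its derivatives in $\beta$,
we may differentiate twice under the integral sign, and $\cE(f_\beta)$ is of
class $C^2$. At $\beta=0$, the first two derivatives of $f_\beta$ are
$\alpha\eps^sg(\eps^{-1}\tau)H_\eps$ and
$-\alpha\eps^sg'(\eps^{-1}\tau)H_\eps^2$.

We change variables to $x=e_1+\eps z$, and write $\Theta_\eps$, $v_\eps$,
$w_\eps$ for
$$
\Theta(\eps^{-1}\tau)\,,\qquad g(\eps^{-1}\tau)H_\eps\,,\qquad
-g'(\eps^{-1}\tau)H_\eps^2\,,
$$
viewed as functions of $z$. By Property~\ref{G-scale}, $\ns f_0(e_1+\eps z)$
equals
$$
F_\eps(z):=(\ns\phi)(e_1+\eps z)+\alpha\ns\Theta_\eps(z)\,,
$$
and
\begin{equation}\label{second-eps}
\frac1{\eps^n}\frac{d^2}{d\beta^2}\cE(f_\beta)\Big|_{\beta=0}
=\int_\Rn\Bigl(\alpha^2D^2\Psi(F_\eps)[\ns v_\eps,\ns v_\eps]
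+\alpha D\Psi(F_\eps)\cdot\ns w_\eps\Bigr)\,dz\,.
\end{equation}

As $\eps\to0$, the expressions $\eps^{-1}\tau(x)$ and $x'/(\eps|x|)$ converge
to $z_1$ and $z'$, in $C^1$ on bounded sets of $z$. The norms
$\|\Theta_\eps\|_{\Lip}$ are bounded, since $|\nabla\tau|\le2^{n-1}$ on
$B(0,2)$. Moreover, $\Theta_\eps(z)\to\Theta(z_1)$ pointwise. By
Properties~\ref{G-bound} and~\ref{G-flat} and Eq.~\eqref{background}, the
fields $F_\eps$ are uniformly bounded and converge pointwise to
$$
F=-e_1+\alpha(\partial^s\Theta)(z_1)\,e_1\,.
$$
On the supports of $v_\eps$ and $w_\eps$ we have $|\tau|\le\eps$, $x_1>0$, and
$|x'|\le C\eps|x|$, hence $|z|\le C'$. So these functions are supported in a
fixed ball, and they converge in $C^1$ to
$$
v(z)=g(z_1)H(z')\,,\qquad w(z)=-g'(z_1)H(z')^2\,.
$$
By Property~\ref{G-decay}, the integrand in Eq.~\eqref{second-eps} is bounded
by $C(1+|z|)^{-n-s}$. Since $\int\ns w=0$, the integral converges to
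$$
\int_\Rn\Bigl(\alpha^2D^2\Psi(F)[\ns v,\ns v]
+\alpha\bigl(D\Psi(F)-D\Psi(-e_1)\bigr)\cdot\ns w\Bigr)\,dz\,.
$$

Now divide by $\alpha^2$ and let $\alpha\to0$. The function $\partial^s\Theta$
is bounded, and $D^2\Psi(-e_1)[X,Y]=p\bigl(X\cdot Y+(p-2)X_1Y_1\bigr)$. By
dominated convergence, the limit is $p(A_1+A_2)$, where
$$
A_1=\int_\Rn\bigl(|\ns v|^2+(p-2)(e_1\cdot\ns v)^2\bigr)\,,\qquad
A_2=(p-1)\int_\Rn(\partial^s\Theta)(z_1)\,e_1\cdot\ns w\,.
$$
Plancherel's theorem gives
$$
A_1=(2\pi)^{-n}\iint m(k,\xi)|\hat g(k)|^2|\hat H(\xi)|^2\,dk\,d\xi\,.
$$
In $A_2$, we integrate first over $z'$, using Property~\ref{G-flat} with
$\bar w=-\|H\|_2^2\,g'$. We then integrate by parts in $z_1$, using
$(\partial^s\Theta)'=-\partial^sg$. There are no boundary terms, because
$\partial^sg$ vanishes at infinity. This yields
$$
A_2=-(p-1)\|H\|_2^2\int_\R(\partial^sg)^2
=-(2\pi)^{-n}\iint m(k,0)|\hat g(k)|^2|\hat H(\xi)|^2\,dk\,d\xi\,.
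$$
Adding the two terms proves the lemma.
\end{proof}

The second lemma is where the threshold appears.

\begin{lemma}\label{lem-sign}
If $p_s<p<\infty$, then $q(\xi)<0$ for all sufficiently small $\xi\ne0$.
\end{lemma}

\begin{proof}
Let $\delta=|\xi|>0$. Since $m$ is homogeneous of degree $2s$,
\begin{equation}\label{q-scaled}
\delta^{-1-2s}q(\xi)=\int_\R M(k)|\hat g(\delta k)|^2\,dk\,,
\end{equation}
where
$$
M(k)=(p-1)\bigl((k^2+1)^s-|k|^{2s}\bigr)-(p-2)(k^2+1)^{s-1}\,.
$$
Recall that $|\hat g|\le\hat g(0)=1$. The function $M$ is continuous, and
$$
\lim_{|k|\to\infty}|k|^{2-2s}M(k)=(p-1)s-(p-2)\,.
$$

If $s\ge\frac12$, this limit is negative precisely when $p>p_s$. The positive
part of $M$ then has compact support, while its negative part is not
integrable. By Fatou's lemma, the right-hand side of Eq.~\eqref{q-scaled} tends
to $-\infty$ as $\delta\to0$.

If $s<\frac12$, then $M$ is integrable, and the right-hand side of
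Eq.~\eqref{q-scaled} tends to $\int M$. Set
$$
I=\int_\R(k^2+1)^{s-1}\,dk\,,\qquad
K=\int_\R\bigl((k^2+1)^s-|k|^{2s}\bigr)\,dk\,.
$$
An integration by parts gives
$$
K=-2s\int_\R\bigl(k^2(k^2+1)^{s-1}-|k|^{2s}\bigr)\,dk=-2s(K-I)\,,
$$
so that $K=2sI/(1+2s)$. Consequently,
$$
\int_\R M=(p-1)K-(p-2)I=\frac{2+2s-p}{1+2s}\,I<0\,. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-second}]
By Lemma~\ref{lem-sign}, there is $\xi_0\ne0$ with $q(\xi_0)<0$. Fix a nonzero
even function $\chi\in C_c^\infty(\R^{n-1})$, and let
$H(z')=\chi(z'/L)\sin(\xi_0\cdot z')$. This function is odd, and
$$
\hat H(\xi)=\frac{L^{n-1}}{2i}
\bigl(\hat\chi(L(\xi-\xi_0))-\hat\chi(L(\xi+\xi_0))\bigr)\,.
$$
Since $q$ is continuous, even, and of polynomial growth,
$$
\lim_{L\to\infty}L^{1-n}\int q\,|\hat H|^2
=\tfrac12\,q(\xi_0)\|\hat\chi\|_2^2<0\,.
$$
Fix $L$ so that the integral is negative. By Lemma~\ref{lem-blowup}, it remains
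to choose $\alpha$ small, and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introinst}]
Take the family provided by Theorem~\ref{thm-second}. The function
$\beta\mapsto\cE(f_\beta)$ is even and of class $C^2$, with a negative second
derivative at the origin. Hence $\cE(f_\beta)<\cE(f_0)$ for small $\beta\ne0$.
The remaining assertions were verified in Example~\ref{ex-step}.
\end{proof}

\begin{corollary}\label{cor-two}
Let $n\ge2$ and $1\le p<\infty$. Then Eq.~\eqref{PS} holds for all $s\in(0,1)$
and all nonnegative Lipschitz functions of compact support if and only if
$p=2$.
\end{corollary}

\begin{proof}
For $p>2$, apply Theorem~\ref{introinst} with
$s<\min\bigl\{\frac{p-2}{2},\frac{p-2}{p-1}\bigr\}$. The inequality holds for
$p=2$ by~\cite{al}, and fails for $1\le p<2$ by~\cite{ste}.
\end{proof}

\subsection{The line}
We now prove Theorem~\ref{introline}. Throughout this subsection, $f\ne0$ is a
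nonnegative unimodal Lipschitz function of compact support on $\R$, and
$2\le p<\infty$. By Property~\ref{R-lip}, $Sf$ has the same properties.

We extend $f$ and $\partial^sf$ to the half-plane $\HH=\{(x,y):y>0\}$, as a
conjugate pair for the weighted equations of Caffarelli and
Silvestre~\cite{cafsil}. Let $P_y(x)=c\,y^{1+s}(x^2+y^2)^{-1-s/2}$, with $c$
chosen so that $\int P_y=1$, and set
$$
U(x,y)=(P_y*f)(x)\,,\qquad
V(x,y)=\frac cs\int_\R\frac{f'(z)}{\bigl((x-z)^2+y^2\bigr)^{s/2}}\,dz\,.
$$
Both functions are smooth on $\HH$ and continuous on its closure, and $U>0$ on
$\HH$. We have $U(\cdot,0)=f$. An integration by parts in Eq.~\eqref{def-grad}
shows that $V(\cdot,0)=\kappa\,\partial^sf$, where $\kappa=c/\mu>0$. As
$r=|(x,y)|\to\infty$,
\begin{equation}\label{decay}
U=O(r^{-1})\,,\qquad V=O(r^{-1-s})\,,\qquad \nabla V=O(r^{-2-s})\,.
\end{equation}
Direct differentiation yields
\begin{equation}\label{CR}
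U_x=-y^sV_y\,,\qquad U_y=y^sV_x\,.
\end{equation}
Thus $\dv(y^{-s}\nabla U)=0$ and $\dv(y^s\nabla V)=0$. The two gradients are
orthogonal, and $|\nabla U|=y^s|\nabla V|$.

Call $t>0$ a {\em good level} for $f$ if it is a regular value of $U$ on $\HH$
and $f$ takes the value $t$ at most twice. By Sard's theorem and unimodality,
almost every level is good. Set $\Gamma_t=\{U=t\}\cap\HH$, and
$$
J_t(y)=\bigl\{V(x,y'):(x,y')\in\Gamma_t,\ y'>y\bigr\}\subset\R\,.
$$
The first lemma is the only place where unimodality is needed.

\begin{lemma}\label{lem-arc}
If $t$ is a good level, then $\Gamma_t$ is empty or a single open arc, along
which $V$ is strictly monotone. If, in addition, $f=Sf$, then each nonempty
$J_t(y)$ is an interval centred at the origin.
\end{lemma}

\begin{proof}
The set $\Gamma_t$ is a bounded, relatively closed, one-dimensional submanifold
of $\HH$. Its closure meets the boundary only where $f=t$, that is, in at most
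two points. So each component is either a closed curve, or an open arc each of
whose ends converges to one of these points.

The closure of $\Gamma_t$ contains no Jordan curve. Otherwise, the maximum
principle would force $U\equiv t$ inside the curve, which is impossible at a
regular value. This rules out closed curves, arcs with both ends at the same
point, and pairs of arcs joining the two points. Hence there is at most one
component. The vector $\nabla V$ is tangent to it and does not vanish, so $V$
is strictly monotone along it.

Suppose that $f=Sf$. Then $U$ is even and $V$ is odd in $x$. For $x>0$,
$$
U_x(x,y)=\int_0^\infty\bigl(P_y(x-z)-P_y(x+z)\bigr)f'(z)\,dz<0\,.
$$
By Eq.~\eqref{CR}, the tangent vector $\nabla V$ can be horizontal only where
$x=0$. At such a point $V=0$, so there is at most one of them on $\Gamma_t$.
Thus the height has at most one critical point along the arc, and it tends to
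zero at both ends. The part of $\Gamma_t$ above a given height is therefore
connected. It is also symmetric about $x=0$, so its image under $V$ is a
centred interval.
\end{proof}

The sets $J_t(y)$ record both the energy of $f$ and the mass that its
truncations lose under the extension.

\begin{lemma}\label{lem-identities}
We have
\begin{equation}\label{energy}
\kappa^p\,\cE(f)=\int_0^\infty\!\int_0^\infty y^{-s}
\int_{J_t(y)}\Psi''(\lambda)\,d\lambda\,dy\,dt\,.
\end{equation}
Moreover, for every good level $t$ and every $Y>0$,
\begin{equation}\label{mass}
\int_0^Y y^s|J_t(y)|\,dy=\int_\R(f-t)_+-\int_\R(P_Y*f-t)_+\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a(y)=\int\Psi(V(x,y))\,dx$. The equation for $V$ gives
$$
(y^sa')'=y^s\int_\R\Psi''(V)|\nabla V|^2\,dx\,.
$$
By Eq.~\eqref{decay}, $a$ is continuous at $0$, and both $a$ and $y^sa'$ vanish
at infinity. Integrating twice and using Tonelli's theorem, we get
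$$
\kappa^p\,\cE(f)=a(0)=\frac1{1-s}\iint_\HH y\,\Psi''(V)|\nabla V|^2\,dx\,dy\,.
$$
Since $y|\nabla V|^2=y^{1-s}|\nabla V||\nabla U|$, the co-area formula turns
this into
$$
\int_0^\infty\!\int_{\Gamma_t}\frac{y^{1-s}}{1-s}\,
\Psi''(V)|\nabla V|\,d\ell\,dt\,,
$$
where $d\ell$ is arc length. By Lemma~\ref{lem-arc}, at a good level we may use
$\lambda=V$ as a parameter on $\Gamma_t$, with $d\lambda=|\nabla V|\,d\ell$.
Writing $y^{1-s}/(1-s)$ as the integral of $\rho^{-s}$ over $(0,y)$ proves
Eq.~\eqref{energy}.

Now fix a good level $t$, and let $b(y)=\int(U(x,y)-t)_+\,dx$. This function is
continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. For almost
every $y$, the horizontal line at height $y$ is transversal to $\Gamma_t$. For
such $y$, apply the divergence theorem to the equation for $U$, on the bounded
part of $\{U>t\}$ above that line. The result is
$$
y^{-s}b'(y)=\int_{\{U(\cdot,y)>t\}}y^{-s}U_y\,dx
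=-\int_{\Gamma_t\cap\{y'>y\}}|\nabla V|\,d\ell=-|J_t(y)|\,.
$$
Integration gives Eq.~\eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introline}]
Let $J_t^*(y)$ denote the sets associated with $Sf$. Fix a level $t$ that is
good for both $f$ and $Sf$, and write $\sigma(y)=|J_t(y)|$ and
$\sigma^*(y)=|J_t^*(y)|$. These functions are bounded and nonincreasing, and
they vanish for large $y$.

By Property~\ref{R-trunc}, $(f-t)_+$ and $(Sf-t)_+$ have the same integral.
Therefore Eq.~\eqref{mass} and Property~\ref{R-conv} imply that
\begin{equation}\label{major}
\int_0^Y y^s\bigl(\sigma(y)-\sigma^*(y)\bigr)\,dy\ge0
\qquad\text{for all }Y>0\,.
\end{equation}

Since $p\ge2$, the function $\Psi''$ is even and nondecreasing in $|\lambda|$.
Among sets of a given measure, its integral is smallest on the centred
interval. With $\Phi(\sigma):=2\Psi'(\sigma/2)=p\,2^{2-p}\sigma^{p-1}$, we thus
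have
$$
\int_{J_t(y)}\Psi''\ge\Phi(\sigma(y))\,,\qquad
\int_{J_t^*(y)}\Psi''=\Phi(\sigma^*(y))\,,
$$
where the equality comes from Lemma~\ref{lem-arc}. Again because $p\ge2$, the
function $\Phi$ is convex. It follows that
$$
\int_0^\infty y^{-s}\Bigl(\int_{J_t(y)}\Psi''-\int_{J_t^*(y)}\Psi''\Bigr)\,dy
\ge\int_0^\infty W(y)\,y^s\bigl(\sigma(y)-\sigma^*(y)\bigr)\,dy\,,
$$
where $W(y):=y^{-2s}\Phi'(\sigma^*(y))$. All these integrals converge
absolutely, since $s<1$.

The weight $W$ is nonnegative and nonincreasing, so it is a superposition of
indicator functions of intervals $(0,Y)$. By Eq.~\eqref{major}, the right-hand
side is nonnegative. Integrating over $t$ and using Eq.~\eqref{energy}, we
conclude that $\cE(f)\ge\cE(Sf)$.
\end{proof}

\begin{remark}
If $f$ has several peaks, then $\Gamma_t$ may consist of several arcs, on which
$V$ takes the same values. The identities of Lemma~\ref{lem-identities} persist
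when $J_t(y)$ is counted with multiplicity. The comparison with a centred
interval does not, and this is what prevents us from treating all functions on
the line.
\end{remark}

\end{document}
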